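\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{a4wide}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Prescribing Dirichlet spectral measures]{Prescribing the spectral measure of the Dirichlet Laplacian up to the Payne--P\'olya--Weinberger bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma_N$ be the ratio of the first two Dirichlet eigenvalues of a ball in $\R^N$, $N\geq2$. We prove that every probability measure with compact support in an interval $[a,\gamma_Na)$ represents, up to unitary equivalence, the whole low energy part of the Dirichlet Laplacian on some smooth connected domain contained in a cylinder. The constant $\gamma_N$ is optimal. The domains consist of cavities joined by tubes of a fixed radius. The proof combines an analysis of the first transversal mode in the tubes with a degree argument in the space of Jacobi matrices.
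\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Domains made of cavities and narrow passages serve as models of quantum wires \cite{EK}, and they are also the classical source of unusual spectra; see the survey \cite{BK}. Under Neumann conditions very little is forbidden. Colin de Verdi\`ere \cite{CdV} prescribed any finite list of simple eigenvalues starting at $0$. Hempel, Seco and Simon \cite{HSS} prescribed any closed subset of $[0,\infty)$ as the essential spectrum, and the two results were combined in \cite{HKP}. Absolutely continuous spectrum occurs as well \cite{Simon}.

As is pointed out in \cite[Section 2.3]{BK}, no such freedom can be expected under Dirichlet conditions, because of the universal inequalities of Payne, P\'olya and Weinberger \cite{PPW}. For an open set $\Omega\subset\R^N$, $N\geq2$, let $H_\Omega$ be the Dirichlet Laplacian and let $\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\cdots$ be its min-max values. Let $\B_r$ be the ball of radius $r$ centered at the origin and
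\[
\gamma_N=\frac{\lambda_2(\B_1)}{\lambda_1(\B_1)},
\]
so that $\gamma_2\approx2.539$. The sharp form of the obstruction is due to Ashbaugh and Benguria.

\begin{Theorem}\label{t:AB}{\rm(\cite{AB})}
Every bounded domain $\Omega\subset\R^N$ satisfies $\lambda_2(\Omega)\leq\gamma_N\lambda_1(\Omega)$.
\end{Theorem}

The Dirichlet counterpart of the above inverse problems is therefore the following question: \emph{which spectra, and which spectral measures, can be prescribed between $a$ and $\gamma_Na$?} Some individual features of Dirichlet spectra are known to be flexible. Chen, Long and Zhang \cite{CLZ} prescribe the multiplicities of finitely many eigenvalues after the first when $N\geq3$. Krej\v{c}i\v{r}\'{\i}k and Lotoreichik \cite{KL} prescribe an embedded eigenvalue in a domain with spectrum $[0,\infty)$.

In \cite{HSS,KL} the passages shrink so fast that the operator is a small perturbation of a decoupled one. This alone gives no control on the class of a singular continuous measure, which may change under an arbitrarily small shift of the energy. For Schr\"odinger operators on a half-line, spectral measures are prescribed by the Gel'fand--Levitan theory \cite{GL}. We know of no earlier result of this kind for the Dirichlet Laplacian, where the only unknown is the shape of the domain.

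Given $E_*>0$, we denote by $H_\Omega^{\leq E_*}$ the restriction of $H_\Omega$ to the range of its spectral projection on $[0,E_*]$. For a finite measure $\mu$ on $\R$, we denote by $\mathcal M_\mu$ the multiplication by the variable in $L^2(\mu)$. Up to unitary equivalence, the operators $\mathcal M_\mu$ are exactly the self-adjoint operators with simple spectrum. Our main theorem says that, within the range left open by Theorem \ref{t:AB}, all of them occur.

\begin{Theorem}\label{t:main}
Let $N\geq2$ and $0<a\leq b<E_*<\gamma_Na$. For every Borel probability measure $\mu$ on $[a,b]$ there exists a connected open set $\Omega\subset\R^N$ with $C^\infty$ boundary, contained in a cylinder with bounded cross-section, such that $E_*\notin\sigma(H_\Omega)$ and
\[
H_\Omega^{\leq E_*}\ \text{ is unitarily equivalent to }\ \mathcal M_\mu .
\]
The statement is false if $\gamma_N$ is replaced by any larger constant.
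\end{Theorem}

Thus the point, singular continuous and absolutely continuous parts can be assigned simultaneously and exactly, and nothing else appears below $E_*$. In particular, every bounded self-adjoint operator with simple spectrum occurs after the addition of a constant. We single out two further consequences.

\begin{Corollary}\label{c:main}
Let $0<a\leq b<E_*<\gamma_Na$.
\begin{enumerate}[\rm(i)]
\item Every compact set $S\subset[a,b]$ equals $\sigma_{\rm ess}(H_\Omega)\cap[0,E_*]$ for some smooth connected open set $\Omega\subset\R^N$.
\item Every self-adjoint operator on a separable Hilbert space with spectrum in $[a,b]$ is unitarily equivalent to $H_\Omega^{\leq E_*}$ for some smooth open set $\Omega\subset\R^N$.
\end{enumerate}
\end{Corollary}

Connectedness cannot be required in (ii), since the ground state of a connected domain is simple. We do not study which other multiplicities are compatible with connectedness, and we make no claim about the spectrum above $E_*$.

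The building block of the construction is a single waveguide. Write $x=(x_1,x')\in\R\times\R^{N-1}$ and fix $\e,\ell>0$ and $\chi\in C^\infty_{\rm c}((0,\ell))$ with $\chi\geq0$, $\chi\not\equiv0$. We set
\[
\Sigma=\{x'\in\R^{N-1}:|x'|<\e\},\qquad
W_s=\{x:|x'|<\e+(1+s)\chi(x_1)\},\quad |s|\leq\tfrac12 .
\]
A \emph{chain} is a domain
\begin{equation}\label{eq:chain}
\Omega=\Big\{x:|x'|<\e+\sum_{n\in\mathcal N}(1+s_n)\chi(x_1-y_n)\Big\},\qquad y_{n+1}=y_n+\ell+L_n,
\end{equation}
where $\mathcal N$ is a nonempty interval of $\mathbb Z$, $|s_n|\leq\frac12$ and $L_n>0$. Hence $s_n$ regulates the size of the $n$-th cavity and $L_n$ is the length of the tube which follows it. We speak of an \emph{$\eta$-chain} if $|s_n|\leq\eta$ and $L_n\geq1/\eta$ for all $n$. A chain is \emph{rooted} if $\min\mathcal N=1$ and $y_1=0$. For a rooted chain we let $\omega=(-1,0)\times\Sigma$ and define the local density of states at the entrance as the measure
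\begin{equation}\label{eq:m}
m_\Omega(S)=\big\|\one_\omega\,\one_{S\cap[0,E_*]}(H_\Omega)\big\|_{HS}^2,\qquad S\subset\R\text{ Borel},
\end{equation}
where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. In a short interval of energies we can prescribe this measure itself, up to normalization.

\begin{Theorem}\label{t:chain}
Let $\lambda_0=\lambda_1(W_0)$ and $\lambda_0<E_*<\lambda_2(W_0)$. There exists $\delta>0$ such that, for every probability measure $\mu$ with compact support in $(\lambda_0-\delta,\lambda_0+\delta)$, some rooted chain $\Omega$ has the following properties: $m_\Omega$ is a positive multiple of $\mu$, and $H_\Omega^{\leq E_*}$ is unitarily equivalent to $\mathcal M_\mu$.
\end{Theorem}

Since $\chi$ is arbitrary, these waveguides may be as close as we wish to a straight tube in any $C^k$ norm.

A chain with $M$ cavities depends on $2M-1$ parameters, and so does a probability measure with $M$ atoms. We show that the map from the former to the latter has degree $\pm1$ over an interval of energies which does not depend on $M$. This allows us to let $M\to\infty$ without any asymptotic expansion. A topological argument for adjusting finitely many Neumann eigenvalues was used earlier in \cite{HKP}. The analytic ingredient is that a solution in the whole chain is determined by its first transversal Fourier coefficient at the entrance. To prove this we follow that coefficient along each tube through the ordinary differential equation which it satisfies, as Abatangelo, Felli and Terracini do for one dumbbell in \cite[Section 3]{AFT}.

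Section \ref{s:dos} collects general properties of the measure \eqref{eq:m}. In section \ref{s:trans} we prove that the low spectrum of a rooted chain is simple. Section \ref{s:degree} contains the degree argument and the proof of Theorem \ref{t:chain}. In section \ref{s:junction} we join finitely many chains, each responsible for a short interval of energies, and prove Theorem \ref{t:main}.

\section{The local density of states}\label{s:dos}

The arguments of this section are standard; see \cite{Daners} for varying domains and \cite{Ber,CFKS} for eigenfunction expansions and Schnol's theorem. We give proofs of the precise statements that we need.

We fix $E_*,R>0$ and consider smooth open sets $\Omega\subset\R\times\{|x'|<R\}$. Functions on $\Omega$ are extended by zero, and functions of $H_\Omega$ act as zero on $L^2(\R^N\setminus\Omega)$. Norms of functions without a subscript are $L^2$ norms. We write
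\[
Q(u)=\int|\nabla u|^2dx,\qquad P_\Omega=\one_{[0,E_*]}(H_\Omega),\qquad w(x)=(1+x_1^2)^{-1/2}.
\]
We say that $\Omega_j\to\Omega$ \emph{locally} if every compact subset of $\Omega$ is eventually contained in $\Omega_j$, and every compact subset of $\R^N\setminus\overline\Omega$ is eventually disjoint from $\Omega_j$.

\begin{Lemma}\label{l:conv}
If $\Omega_j\to\Omega$ locally, then $G(H_{\Omega_j})\to G(H_\Omega)$ strongly for every continuous $G$ vanishing at infinity. In particular, an open interval disjoint from all the sets $\sigma(H_{\Omega_j})$ is disjoint from $\sigma(H_\Omega)$.
\end{Lemma}

\begin{proof}
For $f\in L^2(\R^N)$, the functions $u_j=(H_{\Omega_j}+1)^{-1}f$ are bounded in $H^1(\R^N)$. Any weak limit point vanishes a.e.\ outside the smooth set $\Omega$, so it belongs to $H^1_0(\Omega)$. Testing with $C^\infty_{\rm c}(\Omega)$ identifies it as $(H_\Omega+1)^{-1}f$. The convergence is strong because $\|u_j\|_{H^1}^2=\langle f,u_j\rangle$. Finally, $G(E)$ is a uniform limit on $[0,\infty)$ of polynomials in $(E+1)^{-1}$ without constant term.
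\end{proof}

\begin{Lemma}\label{l:HS}
The operator $wP_\Omega:L^2(\Omega)\to H^1_0(\Omega)$ is Hilbert--Schmidt, with a bound depending only on $N$, $R$ and $E_*$.
\end{Lemma}

\begin{proof}
The Dirichlet heat kernel is dominated by the free one, so $\|we^{-H_\Omega}\|_{HS}^2\leq\int_\Omega w^2dx$. Hence $wP_\Omega$ and $wH_\Omega P_\Omega$ are Hilbert--Schmidt in $L^2$, with uniform bounds. It remains to use $|\nabla w|\leq w$ and the identity $Q(wu)=\operatorname{Re}\langle wH_\Omega u,wu\rangle+\|u\nabla w\|^2$, valid on the domain of $H_\Omega$.
\end{proof}

Let $\omega\subset\Omega$ be a bounded Lipschitz open set which meets every component of $\Omega$. By Lemma \ref{l:HS}, formula \eqref{eq:m} defines a finite measure, whose mass is bounded in terms of $N,R,E_*,\omega$. If $\Ran P_\Omega$ has a finite orthonormal basis of eigenfunctions $u_i$ with eigenvalues $E_i$, then
\[
m_\Omega=\sum_i\|u_i\|_{L^2(\omega)}^2\,\delta_{E_i}.
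\]
A \emph{tempered solution} at energy $E$ is a weak solution of $-\Delta u=Eu$ in $\Omega$ which vanishes on $\partial\Omega$ and satisfies $wu\in H^1$. We use the same term for solutions defined only in $\Omega\cap\{x_1>t_0\}$, with no condition at $x_1=t_0$. Writing $u(t)=u(t,\cdot)\in L^2(\R^{N-1})$, we have $\|u(t)\|\leq C(1+|t|)$ for each such solution.

\begin{Lemma}\label{l:m}
The following properties hold.
\begin{enumerate}[\rm(i)]
\item The measure $m_\Omega$ has the same null sets as the spectral resolution of $H_\Omega^{\leq E_*}$.
\item If $\Omega_j\to\Omega$ locally, $\omega\subset\Omega_j$, and a fixed neighborhood of $E_*$ is disjoint from all the sets $\sigma(H_{\Omega_j})$, then $m_{\Omega_j}\to m_\Omega$ weakly.
\item If the tempered solutions at energy $E$ form a space of dimension at most one for $m_\Omega$-a.e.\ $E$, then $H_\Omega^{\leq E_*}$ is unitarily equivalent to $\mathcal M_{m_\Omega}$.
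\item If $E\notin\sigma(H_\Omega)$, the only tempered solution in $\Omega$ at energy $E$ is zero.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Every $g\in\Ran P_\Omega$ is real analytic in $\Omega$, because $\cosh(t\sqrt{H_\Omega})g$ is harmonic in $\Omega\times\R$. If $m_\Omega(S)=0$, all functions in the range of $\one_S(H_\Omega)P_\Omega$ vanish in $\omega$, and so they are zero. The converse is obvious.

(ii) Let $g\geq0$ be continuous. On all the spectra involved, $\sqrt g\,\one_{[0,E_*]}$ agrees with one continuous compactly supported function $G$. Let $(e_i)$ be an orthonormal basis of Neumann eigenfunctions of $\omega$, with eigenvalues $\sigma_i\to\infty$. Then
\[
\int g\,dm_{\Omega_j}=\sum_i\|G(H_{\Omega_j})e_i\|^2 .
\]
Each term converges by Lemma \ref{l:conv}. The tails are uniformly small, since $\sum_i\sigma_i\|G(H_{\Omega_j})e_i\|^2$ is bounded by Lemma \ref{l:HS}.

(iii) By (i) it suffices to show that the spectrum of $H_\Omega^{\leq E_*}$ is simple. Otherwise there are a nonzero finite measure $\rho\ll m_\Omega$ and isometries $U_1,U_2:L^2(\rho)\to\Ran P_\Omega$, with orthogonal ranges, such that $H_\Omega U_i=U_i\mathcal M_\rho$. By Lemma \ref{l:HS},
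\[
U_ig=\int g(E)\,u^i_E\,d\rho(E),\qquad\text{where }E\mapsto wu^i_E\text{ belongs to }L^2(\rho;H^1_0(\Omega)).
\]
Testing the intertwining relation with a countable dense family in $C^\infty_{\rm c}(\Omega)$, we find that $u^1_E$ and $u^2_E$ are tempered solutions for $\rho$-a.e.\ $E$. By assumption there are measurable $g_1,g_2$ with $|g_1|^2+|g_2|^2=1$ and $g_1(E)u^1_E+g_2(E)u^2_E=0$ a.e. Then $U_1g_1+U_2g_2=0$, which contradicts orthogonality.

(iv) Let $u$ be tempered and $v=(1+\tau^2x_1^2)^{-1/2}u$, with $0<\tau<1$. Then $v$ is in the domain of $H_\Omega$ and $\|(H_\Omega-E)v\|\leq C\tau\|v\|_{H^1}$. Since $(H_\Omega-E)^{-1}$ is bounded from $L^2$ to $H^1_0$, we get $v=0$ for small $\tau$.
\end{proof}

\section{Transmission through a chain of cavities}\label{s:trans}

Let $\nu_1<\nu_2\leq\cdots$ be the Dirichlet eigenvalues of $\Sigma$, with real orthonormal eigenfunctions $\psi_k$ and $\psi_1>0$. The essential spectrum of $H_{W_s}$ starts at $\nu_1$, and
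\[
\lambda(s):=\lambda_1(W_s)<\nu_1;
\]
see \cite{BGRS,EK}. To verify this inequality, take $u_n=\zeta(x_1/n)\psi_1(x')$ with $\zeta\in C^\infty_{\rm c}(\R)$ equal to $1$ near $0$, and take $0\leq v\in C^\infty_{\rm c}(W_s)$ not identically zero on $\R\times\partial\Sigma$. For large $n$, the form $Q-\nu_1\|\cdot\|^2$ takes at $u_n+\tau v$ the value $O(1/n)+2\tau\int_{\R\times\partial\Sigma}v\,\partial_\nu\psi_1+O(\tau^2)$. This is negative if we first take $\tau>0$ small and then $n$ large.

Thus $\lambda(s)$ is a simple isolated eigenvalue with a positive normalized eigenfunction $\varphi_s$, and $\lambda(s)<\lambda_2(W_s)\leq\nu_1$. The positivity of $\varphi_s$ implies that $\lambda$ is strictly decreasing. Rescaling the cross-sections shows that $\lambda(s)$ and $\lambda_2(W_s)$ are continuous in $s$. In this section and the next one we assume that
\[
\lambda_0=\lambda(0)<E_*<\lambda_2(W_0).
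\]

\subsection{Location of the low spectrum}

\begin{Lemma}\label{l:gap}
For every $\rho\in(0,E_*-\lambda_0)$ there exist $\eta_0>0$ and $E^*>E_*$ such that every $\eta$-chain $\Omega$ with $\eta\leq\eta_0$ satisfies
\[
\sigma(H_\Omega)\cap[0,E^*)\subset[\lambda_0-\rho,\lambda_0+\rho],\qquad \operatorname{rank}P_\Omega=\#\mathcal N .
\]
\end{Lemma}

\begin{proof}
Fix $E^*\in(E_*,\lambda_2(W_0))$. Choose Lipschitz functions $\theta_n(x_1)\geq0$ such that $\sum\theta_n^2=1$, $\sum|\theta_n'|^2\leq25\eta^2$, $\theta_n=1$ on the $n$-th cavity, and $\theta_n$ varies only in the middle thirds of the adjacent tubes of finite length. For $u\in H^1_0(\Omega)$, a translate of $\theta_nu$ lies in $H^1_0(W_\eta)$. The IMS localization formula \cite{CFKS} gives
\[
Q(u)\geq\sum_n\big(Q(\theta_nu)-25\eta^2\|\theta_nu\|^2\big).
\]
Let $g_n=\theta_n\,\varphi_\eta(x_1-y_n,x')$. For small $\eta$ we obtain $Q(u)\geq(\lambda_0-\rho)\|u\|^2$ for all $u$, and $Q(u)\geq E^*\|u\|^2$ on the space $X$ of those $u\in H^1_0(\Omega)$ which are orthogonal to every $g_n$.

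Fix a nonzero $v\in C^\infty_{\rm c}(W_0)$ with $v\geq0$ and $Q(v)\leq(\lambda_0+\rho)\|v\|^2$. For small $\eta$, the translate $v_n=v(x_1-y_n,x')$ is supported in $\Omega\cap\{\theta_n=1\}$. Hence $\langle v_n,g_m\rangle=c\,\delta_{nm}$ with $c>0$, and $Q\leq(\lambda_0+\rho)\|\cdot\|^2$ on the closed span $V$ of the $v_n$. Since $\sum|\langle u,g_n\rangle|^2\leq\|u\|^2$, we have $H^1_0(\Omega)=V+X$.

Let $\lambda_0+\rho<E<E^*$ and let $u=u_V+u_X$ be in the domain of $H_\Omega$. Then
\[
\operatorname{Re}\langle(H_\Omega-E)u,u_X-u_V\rangle\geq(E^*-E)\|u_X\|^2+(E-\lambda_0-\rho)\|u_V\|^2 .
\]
It follows that $\|(H_\Omega-E)u\|\geq c_E\|u\|$ with $c_E>0$, so that $E\notin\sigma(H_\Omega)$. The min-max principle, applied with $V$ and $X$, gives the rank.
\end{proof}

\subsection{Propagation of the first transversal mode}

Let $E<\nu_1$ and $\kappa_k=\sqrt{\nu_k-E}$. Suppose that $u$ is an $H^1$ solution of $-\Delta u=Eu$ in a straight piece $(t_0,t_1)\times\Sigma$, vanishing on its lateral boundary. We define
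\[
p_k(t)=\int_\Sigma u(t,x')\psi_k(x')\,dx',\qquad p=p_1,\qquad h=\Big(\sum_{k\geq2}|p_k|^2\Big)^{1/2}.
\]
Since $p_k''=\kappa_k^2p_k$, we have $|p_k(t)|\leq e^{-\kappa_k(t-t_0)}|p_k(t_0)|+e^{-\kappa_k(t_1-t)}|p_k(t_1)|$. Therefore
\begin{align}
h(t)&\leq e^{-\kappa_2(t-t_0)}h(t_0)+e^{-\kappa_2(t_1-t)}h(t_1),\label{eq:h}\\
\|u(t)\|&\leq e^{-\kappa_1(t-t_0)}\|u(t_0)\|+e^{-\kappa_1(t_1-t)}\|u(t_1)\|.\label{eq:u}
\end{align}
For a tempered solution in a half-infinite tube, the same estimates hold without the term coming from the infinite end.

The next lemma controls a solution inside one cavity. Its point is that the first mode enters from the left side only.

\begin{Lemma}\label{l:cavity}
There exist $\rho_0\in(0,\min\{\frac12,\lambda_0,E_*-\lambda_0\})$, $d_0>1$ and $C_0>0$ with the following property. Let $|s|\leq\rho_0$, $|E-\lambda_0|\leq\rho_0$ and $d\geq d_0$. Then every $H^1$ solution of $-\Delta u=Eu$ in $W_s\cap\{-d<x_1<\ell+d\}$ which vanishes on $\partial W_s$ satisfies
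\[
\sup_{0\leq t\leq\ell+1}\|u(t)\|\leq C_0\big(|p(0)|+|p'(0)|\big)+h(-d)+h(\ell+d).
\]
\end{Lemma}

\begin{proof}
If not, there are $s_j\to0$, $E_j\to\lambda_0$, $d_j\to\infty$ and solutions $u^j$ for which the supremum equals $1$ and
\[
|p^j(0)|+|(p^j)'(0)|\to0,\qquad h^j(-d_j)+h^j(\ell+d_j)\leq1 .
\]
By \eqref{eq:h}, $h^j\leq2$ in both straight parts. On the left, $p^j\to0$ locally uniformly. On the right, $p^j$ is determined by $p^j(\ell)$ and $p^j(\ell+1)$, so it is locally bounded uniformly in $j$.

By the Caccioppoli inequality, $u^j$ is bounded in $H^1_{\rm loc}(\R^N)$. In particular the maps $t\mapsto u^j(t)$ are locally equicontinuous. Along a subsequence, $u^j(t)\to u(t)$ in $L^2(\R^{N-1})$, locally uniformly in $t$. The limit is a nonzero solution of $-\Delta u=\lambda_0u$ in $W_0$, vanishing on $\partial W_0$, with $h\leq2$ and
\[
p(t)=0\ \text{ for }t\leq0,\qquad p(t)=Ae^{\kappa_1t}+Be^{-\kappa_1t}\ \text{ for }t\geq\ell .
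\]
Being bounded, each $p_k$ with $k\geq2$ is a decaying exponential on each of the two half-lines. The same is true for all the coefficients $q_k$ of $\varphi_0$. Moreover $q_1(t)=c_\pm e^{-\kappa_1|t|}$ with $c_\pm>0$, because $\varphi_0$ and $\psi_1$ are positive.

By Green's formula, $\sum_k(p_k'q_k-p_kq_k')$ takes the same value at $t=-1$ and at $t=\ell+1$. The first value is $0$ and the second is $2\kappa_1c_+A$. Hence $A=0$, so that $u\in H^1_0(W_0)$ is a multiple of $\varphi_0$. Since $p=0$ on the left and $c_->0$, we conclude that $u=0$, a contradiction.
\end{proof}

\begin{Proposition}\label{p:unique}
There exist $\eta_1,D_1>0$ with the following property. Let $\Omega$ be a rooted $\eta_1$-chain, $|E-\lambda_0|\leq\rho_0$ and $t_0\leq-D_1$. If $u$ is a tempered solution in $\Omega\cap\{x_1>t_0\}$ at energy $E$ and
\[
p(0)=0,\qquad\|u(t_0)\|\leq\|u(0)\|,
\]
then $u\equiv0$.
\end{Proposition}

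\begin{proof}
For the energies under consideration, $\kappa_1$, $\kappa_2$ and $\kappa_2-\kappa_1$ lie between two positive constants, so all the choices below are uniform in $E$. Fix $d\geq d_0$ with $e^{-\kappa_2d}\leq\frac18$, and let $\eta_1\leq\min\{\rho_0,1/d\}$ and $D_1\geq2d$. Set
\[
Z_n=\sup_{y_n\leq t\leq y_n+\ell+1}\|u(t)\| .
\]

\smallskip\noindent
{\bf Step 1:} we show that, with $C_1$ independent of $\eta_1$, of the chain and of $u$,
\begin{equation}\label{eq:rec}
Z_n\leq C_1\big(e^{\kappa_1L_{n-1}}Z_{n-1}+e^{-\kappa_2L_n}Z_{n+1}\big).
\end{equation}
Here the first term is omitted for $n=1$, and the second one is omitted for the last cavity, if there is one.

By \eqref{eq:h},
\[
h(y_n+\ell+d)\leq\tfrac18Z_n+e^{\kappa_2d}e^{-\kappa_2L_n}Z_{n+1}.
\]
Let $n\geq2$. In the preceding tube, $p$ is determined by its values at $y_{n-1}+\ell$ and $y_{n-1}+\ell+1$. Together with \eqref{eq:h}, this gives
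\[
|p(y_n)|+|p'(y_n)|\leq Ce^{\kappa_1L_{n-1}}Z_{n-1},\qquad h(y_n-d)\leq\tfrac18Z_n+Z_{n-1}.
\]
For $n=1$ we use that $\|u(t_0)\|\leq Z_1$ and that $p(t)=p(t_0)\sinh(\kappa_1t)/\sinh(\kappa_1t_0)$ on $[t_0,0]$. If $D_1$ is large, we get $C_0|p'(0)|\leq\frac18Z_1$ and $h(-d)\leq\frac14Z_1$.

We insert these bounds in Lemma \ref{l:cavity}, applied to the $n$-th cavity. In each case at most $\frac12Z_n$ appears on the right hand side, and \eqref{eq:rec} follows.

\smallskip\noindent
{\bf Step 2:} we show that, if $\eta_1$ is small, then
\begin{equation}\label{eq:growth}
Z_n\leq2C_1e^{-\kappa_2L_n}Z_{n+1}\quad\text{for all }n,
\end{equation}
where the right hand side is zero for the last cavity.

For $n=1$ this is contained in \eqref{eq:rec}. If it holds for $n-1$, then
\[
C_1e^{\kappa_1L_{n-1}}Z_{n-1}\leq2C_1^2e^{-(\kappa_2-\kappa_1)/\eta_1}Z_n\leq\tfrac12Z_n
\]
for small $\eta_1$, and \eqref{eq:rec} yields the case $n$.

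\smallskip\noindent
{\bf Step 3:} we show that $Z_1=0$.

For a finite chain this is immediate from \eqref{eq:growth}. For an infinite chain, we take $\eta_1$ so small that $2C_1e^{-\kappa_2L}\leq e^{-\kappa_2(\ell+L)/2}$ whenever $L\geq1/\eta_1$. Then
\[
Z_1\leq e^{-\kappa_2y_n/2}Z_n\leq Ce^{-\kappa_2y_n/2}(1+y_n)\to0 .
\]
Thus $u$ vanishes in the first cavity, and hence everywhere by analyticity.
\end{proof}

From now on we fix $\eta=\min\{\eta_0,\eta_1\}$, where $\eta_0$ is given by Lemma \ref{l:gap} with $\rho=\rho_0$.

\begin{Corollary}\label{c:simple}
For every rooted $\eta$-chain, $H_\Omega^{\leq E_*}$ is unitarily equivalent to $\mathcal M_{m_\Omega}$, and $m_\Omega\neq0$. If the chain has $M<\infty$ cavities, then $m_\Omega$ consists of exactly $M$ atoms.
\end{Corollary}

\begin{proof}
By \eqref{eq:u}, a tempered solution in $\Omega$ satisfies $\|u(t_0)\|\leq\|u(0)\|$ for all $t_0<0$. Hence, for $|E-\lambda_0|\leq\rho_0$, the functional $u\mapsto p(0)$ is injective on tempered solutions. It remains to apply Lemmas \ref{l:m}(iii) and \ref{l:gap}.
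\end{proof}

\section{The inverse problem for a single chain}\label{s:degree}

We first find an interval of energies, independent of the number of cavities, which keeps the parameters away from their extreme values.

\begin{Lemma}\label{l:apriori}
There exists $\delta\in(0,\rho_0)$ such that every $\eta$-chain with
\[
\sigma(H_\Omega)\cap[0,E_*]\subset I:=(\lambda_0-\delta,\lambda_0+\delta)
\]
satisfies $|s_n|<\eta$ and $L_n>1/\eta$ for all $n$.
\end{Lemma}

\begin{proof}
Suppose that the statement fails for a sequence $\delta_j\to0$, with chains $\Omega_j$ and indices $n_j$ such that $|s_{n_j}|=\eta$ or $L_{n_j}=1/\eta$. Translate $\Omega_j$ so that $y_{n_j}=0$. By a diagonal argument, a subsequence converges locally to an $\eta$-chain $\Omega$, possibly infinite in both directions. Either $\Omega$ has at least two cavities, or $\Omega=W_{\pm\eta}$.

By Lemmas \ref{l:conv} and \ref{l:gap}, $\sigma(H_\Omega)\cap[0,E_*]=\{\lambda_0\}$, and the multiplicity of $\lambda_0$ is the number of cavities. The ground state of a connected domain is simple, so there is only one cavity. But then $\lambda(\pm\eta)=\lambda(0)$, which is false.
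\end{proof}

We now set $\alpha_n=1/L_n$ and consider the compact parameter space
\[
\mathcal X=\big([-\eta,\eta]\times[0,\eta]\big)^{\N}.
\]
To $\xi=(s_1,\alpha_1,s_2,\alpha_2,\dots)\in\mathcal X$ we associate the rooted chain $\Omega(\xi)$, whose last cavity is the first $n$ with $\alpha_n=0$, if such an $n$ exists. The map $\xi\mapsto\Omega(\xi)$ is continuous for local convergence. By Lemma \ref{l:m}(ii), the probability measure
\[
\mu(\xi)=m_{\Omega(\xi)}/m_{\Omega(\xi)}(\R)
\]
is weakly continuous in $\xi$. Finite strings $(s_1,\alpha_1,\dots,\alpha_{M-1},s_M)$ are regarded as elements of $\mathcal X$ by appending zeros. We let $\mathcal U_M\subset\R^{2M-1}$ be the open box of the strings with $|s_n|<\eta$ and $0<\alpha_n<\eta$.

Let us recall the Jacobi coordinates of a measure; see \cite{Teschl}. A probability measure $\mu$ consisting of $M$ atoms has monic orthogonal polynomials $\pi_0,\dots,\pi_{M-1}$. With norms taken in $L^2(\mu)$, put
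\[
\mathcal J(\mu)=(B_1,A_1,\dots,A_{M-1},B_M),\qquad
A_n=\frac{\|\pi_n\|}{\|\pi_{n-1}\|},\qquad B_n=\frac{\int E\,\pi_{n-1}^2\,d\mu}{\|\pi_{n-1}\|^2}.
\]
We identify this string with the symmetric tridiagonal matrix with diagonal $(B_n)$ and off-diagonal $(A_n)$. Then $\mathcal J$ is a homeomorphism onto the set of such matrices with all $A_n>0$. Its inverse assigns to a matrix the spectral measure of the first coordinate vector. In particular, $\sum B_n$ is the sum of the points of $\operatorname{supp}\mu$. The entries $B_1,A_1,\dots,B_{M-1},A_{M-1}$ are continuous functions of the moments on the larger set of measures with $M$ or $M-1$ atoms, and $A_{M-1}=0$ exactly in the second case.

By Corollary \ref{c:simple} we have a continuous map
\[
\Psi_M:\mathcal U_M\to\R^{2M-1},\qquad\Psi_M(\xi)=\mathcal J(\mu(\xi)).
\]
Let $\mathcal T_M$ be the set of the matrices with all $A_n>0$ and with spectrum in $I$. It is open, convex and nonempty.

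We use the Brouwer degree $\deg(\Psi,\mathcal U,y)$ of a continuous map on an open set, which is defined as soon as $\Psi^{-1}(y)$ is compact. It is invariant under homotopies whose full solution set is compact, also when $y$ and the open set vary; see \cite[Chapter 1]{Deimling}.

\begin{Proposition}\label{p:degree}
For every $M\geq1$ and $y\in\mathcal T_M$, the set $\Psi_M^{-1}(y)$ is compact and
\[
\deg(\Psi_M,\mathcal U_M,y)=(-1)^M .
\]
\end{Proposition}

\begin{proof}
{\bf Step 1:} we show that the preimage of a compact subset of $\mathcal T_M$ is compact.

Let $\xi^j\to\xi\in\overline{\mathcal U_M}$ and $\Psi_M(\xi^j)\to y\in\mathcal T_M$. Then $\mu(\xi)=\mathcal J^{-1}(y)$ has $M$ atoms, all in $I$. By Corollary \ref{c:simple}, the chain $\Omega(\xi)$ has $M$ cavities and its low spectrum lies in $I$. Lemma \ref{l:apriori} then gives $\xi\in\mathcal U_M$.

Consequently the degree is defined and does not depend on $y\in\mathcal T_M$. For $M=1$ it equals $-1$, since $\Psi_1(s)=\lambda(s)$. In the rest of the proof $M\geq2$, and we write $\xi=(z,\alpha,s)$ with $z\in\mathcal U_{M-1}$, $\alpha=\alpha_{M-1}$ and $s=s_M$.

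\smallskip\noindent
{\bf Step 2:} we show that $\Psi_M$ extends continuously to the face $\alpha=0$ by
\begin{equation}\label{eq:face}
\Psi_M(z,0,s)=\big(\Psi_{M-1}(z),0,\lambda(s)\big).
\end{equation}

For all the entries except the last one, this follows from the continuity of $\mu(\xi)$. It therefore suffices to consider the trace $\sum B_n$.

Let $\Omega_j=\Omega(z^j,\alpha^j,s^j)$ with $\alpha^j>0$ and $(z^j,\alpha^j,s^j)\to(z,0,s)$. Then $\Omega_j\to\Omega(z)$ locally. After the translation by $-y_M^j$ which brings the last cavity to the origin, $\Omega_j$ converges locally to $W_s$. Let $u^j_i=u_i$, $i<M$, be orthonormal eigenfunctions of $H_{\Omega(z)}^{\leq E_*}$ with eigenvalues $E_i$, and let
\[
u^j_M=\varphi_s(x_1-y_M^j,x'),\qquad E_M=\lambda(s).
\]
The Gram matrix of these $M$ functions tends to the identity. By Lemmas \ref{l:conv} and \ref{l:gap},
\[
P_{\Omega_j}u_i^j-u_i^j\to0,\qquad H_{\Omega_j}P_{\Omega_j}u_i^j-E_iu_i^j\to0 .
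\]
As $P_{\Omega_j}$ has rank $M$, the functions $P_{\Omega_j}u_i^j$ form a basis of its range for large $j$. In this basis the matrix of $H_{\Omega_j}$ tends to $\operatorname{diag}(E_1,\dots,E_M)$. Taking traces we obtain \eqref{eq:face}.

\smallskip\noindent
{\bf Step 3:} we show that the degree changes sign from $M-1$ to $M$.

Extend $\Psi_M$ to $\widetilde{\mathcal U}=\mathcal U_{M-1}\times(-\eta,\eta)^2$ so that the entry $A_{M-1}$ is odd in $\alpha$ and the other entries are even. The extension $\widetilde\Psi$ is continuous, and $\sgn A_{M-1}=\sgn\alpha$. Fix $y'\in\mathcal T_{M-1}$ and let $y(\tau)=(y',\tau,\lambda_0)$. For some $\tau_0>0$ we have $y(\tau)\in\mathcal T_M$ whenever $0<\tau\leq\tau_0$.

The preimage under $\widetilde\Psi$ of the segment $\{y(\tau):0\leq\tau\leq\tau_0\}$ is compact. Indeed, its points have $\alpha\geq0$, and by Step 1 we only need to examine a limit $(z,\alpha,s)$ of preimages of $y(\tau_j)$ with $\tau_j\to0$. The measure $\mu(z,\alpha,s)=\mathcal J^{-1}(y')$ has $M-1$ atoms. Hence $\alpha_1,\dots,\alpha_{M-2}>0$ and $\alpha=0$, and Lemma \ref{l:apriori} gives $z\in\mathcal U_{M-1}$. The argument of Step 2 applies also when $|s|=\eta$, and it gives $\lambda(s)=\lambda_0$. Thus $s=0$ and the limit lies in $\widetilde{\mathcal U}$. It follows that
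\[
\deg(\Psi_M,\mathcal U_M,y(\tau_0))=\deg(\widetilde\Psi,\widetilde{\mathcal U},y(\tau_0))=\deg(\widetilde\Psi,\widetilde{\mathcal U},y(0)).
\]

Now join $\widetilde\Psi$ linearly to the product map $(z,\alpha,s)\mapsto(\Psi_{M-1}(z),\alpha,\lambda(s))$. Along this homotopy the next to last entry has the sign of $\alpha$, and the two maps agree when $\alpha=0$. Hence the preimage of $y(0)$ is always the compact set $\Psi_{M-1}^{-1}(y')\times\{(0,0)\}$. Since $\lambda$ is decreasing, the degree equals $-\deg(\Psi_{M-1},\mathcal U_{M-1},y')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:chain}]
Choose finitely supported probability measures $\mu^j$ on $I$ converging weakly to $\mu$. By Proposition \ref{p:degree}, $\mu^j=\mu(\xi^j)$ for some $\xi^j\in\mathcal X$. Any limit point $\xi$ of this sequence satisfies $\mu(\xi)=\mu$, and Corollary \ref{c:simple} applies to $\Omega(\xi)$.
\end{proof}

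\section{Junction of finitely many chains}\label{s:junction}

Let $a,b,E_*,\mu$ be as in Theorem \ref{t:main}. We divide $[a,b]$ into short intervals and assign one chain to each of them. Adjacent intervals touch, so the interaction between the chains is not automatically a small perturbation. We overcome this by replacing $\mu$ with an equivalent measure which has little mass near the division points.

\subsection{Choice of the cavities and of the junction}

\begin{Lemma}\label{l:balls}
If $\e$ is small enough, then for every $\lambda_0\in[a,b]$ one can choose $\ell$ and $\chi$ so that $\lambda_1(W_0)=\lambda_0$ and $\lambda_2(W_0)>E_*$.
\end{Lemma}

\begin{proof}
Fix $\tau>0$ with $q\gamma_Na>E_*$, where $q=(1+3\tau)^{-2}$. Choose $0\leq\beta\in C^\infty_{\rm c}(\R)$ such that $\B_1\subset\{|x'|<\beta(x_1)\}\subset\B_{1+\tau}$. Define $r_0<r_1$ by $q\lambda_1(\B_{r_0})=b$ and $\lambda_1(\B_{r_1})=a$. For $r\in[r_0,r_1]$ let
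\[
W^r=\{x:|x'|<\e+r\beta(x_1/r)\}\supset\B_r .
\]
Let $\zeta(x_1)$ be the piecewise linear cut-off which equals $1$ for $|x_1|\leq(1+\tau)r$ and $0$ for $|x_1|\geq(1+2\tau)r$. If $u\in H^1_0(W^r)$, then $\zeta u\in H^1_0(\B_{(1+2\tau)r+\e})$. The Poincar\'e inequality on $\Sigma$ gives
\[
\|\nabla(\zeta u)\|\leq(1+C\e)\|\nabla u\|,\qquad\|u\|\leq\|\zeta u\|+C\e\|\nabla u\|,
\]
with $C$ independent of $r$ and $\e$. By the min-max principle, for small $\e$,
\[
q\lambda_i(\B_r)\leq\lambda_i(W^r)\leq\lambda_i(\B_r),\qquad i=1,2,\quad r\in[r_0,r_1].
\]
Hence the continuous function $r\mapsto\lambda_1(W^r)$ takes every value $\lambda_0\in[a,b]$. For the corresponding $r$ we have $\lambda_2(W^r)\geq q\gamma_N\lambda_0>E_*$. A translate of $W^r$ is the required $W_0$.
\end{proof}

We fix such an $\e<\frac14$, with $(\pi/(12\e))^2>E_*$ as well. Every $\lambda_0\in[a,b]$ now comes with a profile $\chi$, constants $\eta$ and $D_1$, and an interval $I\ni\lambda_0$ as in Lemma \ref{l:apriori}. By compactness there are disjoint open intervals $J_1,\dots,J_K$, each contained in one of these intervals $I$, such that
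\[
\mu(J_k)>0,\qquad\sum_{k=1}^K\mu(J_k)=1 .
\]
Indeed, it suffices to cut a small neighborhood of $[a,b]$ finely at points which are not atoms of $\mu$, and to discard the pieces of measure zero. Let $F\subset(0,E_*)$ be the set of the endpoints of the $J_k$, and let $E_F=\max F$. The objects of sections \ref{s:trans} and \ref{s:degree} which correspond to $J_k$ carry an index $k$.

Choose points $z_k=(kZ,0,\dots,0)\in\R^{N-1}$, with $Z>10+4\max_k\|\chi_k\|_\infty$, and consider the comb
\[
\big(\{-1\}\times[z_1,z_K]\big)\cup\bigcup_k\big([-1,\infty)\times\{z_k\}\big).
\]
Rounding off its $\e$-neighborhood, we obtain a smooth connected open set $Y$, contained in the $2\e$-neighborhood of the comb, such that
\[
Y\cap\{x_1>0\}=\bigcup_k(0,\infty)\times(z_k+\Sigma).
\]
Every line with direction $(1,1,0,\dots,0)$ meets $Y$ in intervals of length less than $12\e$. Therefore
\begin{equation}\label{eq:Y}
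\nu_1\geq\lambda_1(Y)>E_* .
\end{equation}

For $\xi=(\xi^1,\dots,\xi^K)\in\prod_k\mathcal X_k$, let $\Omega^k$ be the chain $\Omega(\xi^k)$ translated by $(0,z_k)$, and let $H_k=H_{\Omega^k}$ and $P_k=P_{\Omega^k}$. For $D\geq4$ we define
\[
\Omega(\xi,D)=\big(Y-(D,0)\big)\cup\bigcup_k\big(\Omega^k\cap\{x_1>0\}\big),\qquad\Omega(\xi,\infty)=\bigcup_k\Omega^k .
\]
For finite $D$ this is a smooth connected set which coincides with $\Omega(\xi,\infty)$ in $\{x_1>-D\}$. All these sets lie in one cylinder, and they depend continuously on $(\xi,1/D)$ in the sense of local convergence. We define $m_\Omega$ for them by \eqref{eq:m}, with $\omega=\bigcup_k(-1,0)\times(z_k+\Sigma)$.

\begin{Lemma}\label{l:gap2}
For all sufficiently large $D\leq\infty$ and all $\xi$, the spectrum of $H_{\Omega(\xi,D)}$ avoids a fixed neighborhood of $E_*$, and the rank of $P_{\Omega(\xi,D)}$ is the total number of cavities. In particular, $m_{\Omega(\xi,D)}$ is weakly continuous in $(\xi,1/D)$.
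\end{Lemma}

\begin{proof}
For $D=\infty$ the first assertion is Lemma \ref{l:gap}. For finite $D\geq\max_k1/\eta_k$ we repeat its proof in all the chains at once, with one more element $\theta_0$ in the partition. This element equals $1$ for $x_1\leq-2D/3$ and $0$ for $x_1\geq-D/3$, and the first element of each chain is multiplied by $(1-\theta_0^2)^{1/2}$. We can arrange that the localization error is at most $25/D^2$ in the new transition zone. Then the estimates for the old elements are unchanged. By \eqref{eq:Y}, the new element contributes at least $(\lambda_1(Y)-25/D^2)\|\theta_0u\|^2$, where the coefficient exceeds $E_*$ by a fixed amount for large $D$. The argument with the spaces $V$ and $X$ now gives the gap and the rank. Continuity follows from Lemma \ref{l:m}(ii).
\end{proof}

\subsection{Estimates at the division points}

Let $\Pi$ be the multiplication by the indicator function of $\{x_1<0\}$. For finite $D$ we fix a smooth cut-off $0\leq\zeta(x_1)\leq1$ such that
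\[
\zeta=0\ \text{ for }x_1\leq-D+1,\qquad\zeta=1\ \text{ for }x_1\geq-1,\qquad|\zeta'|+|\zeta''|\leq C/D .
\]
Let $0\leq E\leq E_*$. Suppose that $v$ is an $H^1$ solution of $(-\Delta-E)v=g$ in the part $\{x_1<0\}$ of $\Omega(\xi,D)$ or of $\Omega(\xi,\infty)$, vanishing on the boundary of that domain. The Caccioppoli inequality gives
\begin{equation}\label{eq:comm}
\|[\Delta,\zeta]v\|\leq\frac CD\big(\|\Pi v\|+\|\Pi g\|\big).
\end{equation}
The function $(1-\zeta)v$ lives in a translate of $Y$ or in straight tubes. Hence \eqref{eq:Y} and \eqref{eq:comm} give
\begin{equation}\label{eq:hub}
\|(1-\zeta)v\|\leq C\|\Pi g\|+\frac CD\|\Pi v\| .
\end{equation}
Here and below the constants are independent of $\xi$, $D$ and $E$.

Given $\Gamma>0$, we call $(\mu_1,\dots,\mu_K)$ a \emph{$\Gamma$-target} if each $\mu_k$ is a finitely supported probability measure on $J_k$ and
\[
\int\frac{d\mu_k(E)}{\dist(E,F)}\leq\Gamma .
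\]

\begin{Lemma}\label{l:ends}
For every $\Gamma$ there exist $D_2,C_2,t_*>0$ with the following property. Let $D_2\leq D\leq\infty$, let all the chains $\Omega^k$ be finite, and suppose that $\Omega=\Omega(\xi,D)$ satisfies $m_\Omega=\sum_kt_k\mu_k$ for some $\Gamma$-target and some $t_k\geq0$. Suppose also that $\sigma(H_k)\cap[0,E_*]\subset\overline{J_k}$ for every $k$. Then, for every $k$,
\begin{enumerate}[\rm(i)]
\item $\sigma(H_k)\cap[0,E_*]\subset J_k$;
\item $\|\Pi(H_k-E)^{-1}\Pi\|\leq C_2$ for all $E\in[0,E_F]\setminus J_k$;
\item $t_k\geq t_*$.
\end{enumerate}
\end{Lemma}

\begin{proof}
{\bf Step 1:} we show that $\|\Pi(H_\Omega-c)^{-1}\Pi\|\leq C$ for every $c\in F$.

By Lemma \ref{l:m}(i), $c\notin\sigma(H_\Omega)$. Let $(u_i)$ be an orthonormal basis of eigenfunctions of $H_\Omega^{\leq E_*}$, with eigenvalues $E_i$. Let $\phi(x_1)$ be the piecewise linear function which equals $1$ for $x_1\leq-1$ and $0$ for $x_1\geq0$. By \eqref{eq:Y},
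\[
(\lambda_1(Y)-E_*)\|\phi u_i\|^2\leq Q(\phi u_i)-E_i\|\phi u_i\|^2=\|u_i\|^2_{L^2(\omega)} .
\]
Thus $\|\Pi u_i\|\leq C\|u_i\|_{L^2(\omega)}$, and
\[
\|\Pi(H_\Omega-c)^{-1}\Pi\|\leq\sum_i\frac{\|\Pi u_i\|^2}{|E_i-c|}+\frac1{E_*-E_F}
\leq C\,\Gamma\,m_\Omega(\R)+\frac1{E_*-E_F}.
\]
The mass $m_\Omega(\R)$ is uniformly bounded by Lemma \ref{l:HS}.

\smallskip\noindent
{\bf Step 2:} we show that $c\notin\sigma(H_k)$ and $\|\Pi(H_k-c)^{-1}\Pi\|\leq C$ for every $c\in F$.

For $D=\infty$ this is Step 1. Let $D$ be finite, let $v$ be in the domain of $H_k$, and suppose that $g=(H_k-c)v$ satisfies $g=\Pi g$. Then $\zeta v$ is in the domain of $H_\Omega$, and $(H_\Omega-c)(\zeta v)=\zeta g-[\Delta,\zeta]v$ vanishes for $x_1>0$. By Step 1, \eqref{eq:comm} and \eqref{eq:hub},
\[
\|\Pi v\|\leq\|\Pi\zeta v\|+\|(1-\zeta)v\|\leq C\|g\|+\frac CD\|\Pi v\| .
\]
Hence $\|\Pi v\|\leq C\|g\|$ if $D_2$ is large. Taking $g=0$ and using analyticity, we see that $c$ is not an eigenvalue of $H_k$. As $P_k$ has finite rank, $c\notin\sigma(H_k)$, and the bound follows. In particular (i) holds.

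\smallskip\noindent
{\bf Step 3:} we prove (ii) and (iii).

If $c$ is an endpoint of $J_k$, then $H_k-c$ has a constant sign on $\Ran P_k$. Moreover $\|(H_k-E)^{-1}(1-P_k)\|\leq(E_*-E_F)^{-1}$ for $E\leq E_F$. Using Step 2 at both endpoints, we obtain
\begin{equation}\label{eq:weighted}
\big\|\Pi\,\dist(H_k,\partial J_k)^{-1}P_k\,\Pi\big\|\leq C_3 .
\end{equation}
This implies (ii), because $|E'-E|\geq\dist(E',\partial J_k)$ when $E'\in J_k$ and $E\notin J_k$.

The operator norm $\|\one_\omega P_k\|$ is positive by Corollary \ref{c:simple}. It is lower semicontinuous on the compact space $\mathcal X_k$ by Lemma \ref{l:conv}, so it is bounded below by some $c_0>0$. Let $r=c_0^2/(4C_3)$. Choose a continuous function $0\leq G_k\leq1$, supported in $J_k$, which equals $1$ at the points of $J_k$ whose distance from $\partial J_k$ is at least $r$. By \eqref{eq:weighted},
\[
\|\one_\omega(1-G_k(H_k))P_k\|^2\leq C_3r=c_0^2/4 .
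\]
Consequently
\[
\int G_k^2\,dm_{\Omega(\xi,\infty)}\geq\|\one_\omega G_k(H_k)\|^2\geq c_0^2/4 .
\]
The function $G_k$ does not depend on $\xi$ or $D$. By Lemma \ref{l:gap2} and compactness, $\int G_k^2\,dm_{\Omega(\xi,D)}$ is uniformly continuous in $(\xi,1/D)$. After increasing $D_2$, we get $t_k=m_\Omega(J_k)\geq c_0^2/8$.
\end{proof}

\begin{Proposition}\label{p:finite}
Let $(\mu_1,\dots,\mu_K)$ be a $\Gamma$-target and $D_2\leq D<\infty$. There exists $\xi$ such that all the chains are finite, $\sigma(H_k)\cap[0,E_*]\subset J_k$ for every $k$, and
\[
m_{\Omega(\xi,D)}=\sum_kt_k\mu_k\quad\text{with }t_k\geq t_* .
\]
\end{Proposition}

\begin{proof}
Let $M_k$ be the number of atoms of $\mu_k$ and $M=\sum_kM_k$. Let $\mathcal V_k$ be the open set of the $\xi^k\in\mathcal U_{M_k}$ for which the low spectrum of $H_k$ lies in $J_k$. Let $\mathcal O$ be the set of the pairs $(\xi,\tau)\in\prod_k\mathcal V_k\times[0,1/D]$ such that $m=m_{\Omega(\xi,1/\tau)}$ has exactly $M_k$ atoms in each $J_k$.

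By Lemma \ref{l:gap2}, $m$ is weakly continuous and always consists of at most $M$ atoms. Hence $\mathcal O$ is relatively open, and
\[
\Phi(\xi,\tau)=\Big(\mathcal J\big(m|_{J_k}/m(J_k)\big)\Big)_{k=1}^K
\]
is continuous on $\mathcal O$. We put $y=(\mathcal J(\mu_k))_{k=1}^K$.

Let us check that $\Phi^{-1}(y)$ is compact. Let $(\xi,\tau)$ be a limit of points of this set. By Lemmas \ref{l:gap2} and \ref{l:ends}(iii), $m_{\Omega(\xi,1/\tau)}=\sum_kt_k\mu_k$ with all $t_k\geq t_*$. This measure has $M$ atoms, so no cavity has been lost in the limit. By Lemma \ref{l:conv} the low spectrum of $H_k$ lies in $\overline{J_k}$, and by Lemma \ref{l:ends}(i) it lies in $J_k$. Lemma \ref{l:apriori} now gives $\xi^k\in\mathcal V_k$. Thus $(\xi,\tau)\in\mathcal O$ and $\Phi(\xi,\tau)=y$.

At $\tau=0$ the chains are disjoint. The slice of $\mathcal O$ is then $\prod_k\mathcal V_k$, and $\Phi$ is the product of the maps $\Psi_{M_k}$. Each $\mathcal V_k$ contains the whole preimage of $\mathcal J(\mu_k)$. By Proposition \ref{p:degree} and excision, the degree at $y$ is $(-1)^M$. By homotopy invariance, the equation $\Phi(\xi,1/D)=y$ has a solution. The bound $t_k\geq t_*$ is Lemma \ref{l:ends}(iii).
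\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{t:main}]
{\bf Step 1:} we construct $\Omega$ so that $m_\Omega$ is equivalent to $\mu$.

Let $\rho_k^j$ be finitely supported probability measures on $J_k$ which converge weakly to $\mu|_{J_k}/\mu(J_k)$ as $j\to\infty$. Let $\mu_k^j$ and $\mu_k$ be the probability measures proportional to $\dist(\cdot,F)\,\rho_k^j$ and to $\dist(\cdot,F)\,\mu|_{J_k}$, respectively. Then $\mu_k^j\to\mu_k$ weakly. Moreover
\[
\int\frac{d\mu_k^j(E)}{\dist(E,F)}=\Big(\int\dist(E,F)\,d\rho_k^j(E)\Big)^{-1}
\]
has a finite limit. Hence $(\mu_1^j,\dots,\mu_K^j)$ is a $\Gamma$-target for some $\Gamma$ independent of $j$.

We fix a finite $D\geq D_2$ which exceeds $D_1+1$ for each of the $K$ profiles. Step 2 will impose a further lower bound on $D$, involving only constants which are already determined. Let $\xi(j)$ be given by Proposition \ref{p:finite} for the $j$-th target. Along a subsequence $\xi(j)\to\xi$, and we set $\Omega=\Omega(\xi,D)$. By Lemma \ref{l:gap2}, $E_*\notin\sigma(H_\Omega)$ and
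\[
m_\Omega=\sum_kt_k\mu_k,\qquad t_k\geq t_* .
\]
This measure is equivalent to $\mu$. Furthermore, by Lemmas \ref{l:conv} and \ref{l:ends}(ii), the limit chains satisfy
\begin{equation}\label{eq:limit}
E\notin\sigma(H_l)\quad\text{and}\quad\|\Pi(H_l-E)^{-1}\Pi\|\leq C_2\qquad\text{for all }E\in[0,E_F]\setminus\overline{J_l}.
\end{equation}

\smallskip\noindent
{\bf Step 2:} we show that, for $E\in J_k$, the tempered solutions in $\Omega$ form a space of dimension at most one.

Let $u$ be such a solution and let $l\neq k$. On $\Omega^l$, the function $\zeta u$ solves $(-\Delta-E)(\zeta u)=g$, where $g=-[\Delta,\zeta]u$. Since $E\notin\overline{J_l}$, Lemma \ref{l:m}(iv) and \eqref{eq:limit} show that $\zeta u=(H_l-E)^{-1}g$ on $\Omega^l$. From \eqref{eq:comm}, \eqref{eq:hub} and \eqref{eq:limit} we obtain
\begin{equation}\label{eq:others}
\|(1-\zeta)u\|+\sum_{l\neq k}\|\Pi\zeta u\|_{L^2(\Omega^l)}\leq\frac CD\|\Pi u\| .
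\end{equation}
For large $D$ this implies
\[
\|\Pi u\|\leq2\|u\|_{L^2((-D+1,0)\times(z_k+\Sigma))}.
\]

From now on $u(t)$ and $p$ refer to the $k$-th tube. By \eqref{eq:others}, there is $t_0\in(-D,-D+1)$ with $\|u(t_0)\|\leq\frac CD\|\Pi u\|$. Using \eqref{eq:u} on $(t_0,0)$, we get
\[
\|u(t_0)\|\leq\frac CD\big(\|u(t_0)\|+\|u(0)\|\big).
\]
Hence $\|u(t_0)\|\leq\|u(0)\|$ for large $D$. The constants in this step do not depend on $\xi$, $D$, $E$ or $u$, so $D$ could indeed be fixed in Step 1.

If $p(0)=0$, Proposition \ref{p:unique} shows that $u$ vanishes in the $k$-th chain. By analyticity it then vanishes in the connected set $\Omega$. Thus the functional $u\mapsto p(0)$ is injective.

By Lemma \ref{l:m}(iii), $H_\Omega^{\leq E_*}$ is unitarily equivalent to $\mathcal M_{m_\Omega}$, and therefore to $\mathcal M_\mu$.

\smallskip\noindent
{\bf Step 3:} we show that the constant $\gamma_N$ is optimal.

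Theorem \ref{t:AB} extends to bounded open sets, by applying it to a component which attains $\lambda_1$. It then extends to the min-max values of any open set, by exhaustion. Let $E_*>\gamma_Na$ and $\mu=\delta_a$. If $H_\Omega^{\leq E_*}$ were unitarily equivalent to $\mathcal M_\mu$, we would have $\lambda_1(\Omega)=a$ and $\lambda_2(\Omega)\geq E_*>\gamma_N\lambda_1(\Omega)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
For (i), fix $b'\in(b,E_*)$ and choose a nonempty, at most countable subset of $[a,b']$ whose set of accumulation points is $S$. Then apply Theorem \ref{t:main} to a purely atomic measure having exactly these atoms.

For (ii), write the operator as an at most countable direct sum of operators $\mathcal M_{\mu_n}$. The corresponding domains lie in parallel cylinders. They can therefore be translated so as to be at distance at least $1$ from one another, and their union has the required property.
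\end{proof}

\end{document}
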